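\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ipd}{\mathbin{\lrcorner}}
\newcommand{\Poinc}{\mathtt{P}_\ell}
\newcommand{\Bog}{\mathtt{B}_\ell}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the continuity estimates for Bogovski\u{\i} and regularized Poincar\'e integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be bounded and star shaped with respect to a ball $B$. Guzm\'an and Salgado bounded the norms of the Bogovski\u{\i} and regularized Poincar\'e operators, from $L^2(\Omega,\Lambda^\ell)$ to $H^1(\Omega,\Lambda^{\ell-1})$, in terms of $\diam(\Omega)/\diam(B)$ and $|\Omega|/|B|$. We derive both bounds, for all $n$ and $\ell$, from one weighted Cauchy--Schwarz inequality along rays in frequency space. The operators are neither truncated nor split, and no interpolation is needed. The argument also lowers the dependence on $|\Omega|/|B|$ in every case where there was one.
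\end{abstract}

\section{Introduction}
\label{sec:Intro}

The theory of the Stokes equations relies on solving $\operatorname{div}\mathbf{v}=u$, for $u\in L^2(\Omega)$ of mean zero, with a field $\mathbf{v}\in H^1_0(\Omega,\R^n)$ that is controlled by $u$. When $\Omega$ is star shaped with respect to a ball $B$, Bogovski\u{\i} \cite{Bog} gave such a field by an integral formula. The exterior derivative on $\ell$--forms can be inverted in a similar way \cite{IL,MMM,CM}. There are two families of operators: the Bogovski\u{\i}--type operators $\Bog$, which produce forms with zero boundary values, and the Poincar\'e--type operators $\Poinc$, which average the classical path integral. Costabel and McIntosh \cite{CM} showed that both are pseudodifferential operators of order $-1$.

In applications, for instance to finite elements, one also needs to know how their norms depend on
\[
  R=\diam(\Omega),\qquad \rho=\diam(B),\qquad \mu=|\Omega|/|B|.
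\]
Dur\'an \cite{Duran} obtained such a bound for the divergence. Guzm\'an and Salgado \cite{GS} extended it to both families and all $\ell$; these two estimates are the main results of their paper, and are the ones we reprove. In related work, Botti and Mascotto \cite{BM} carried Dur\'an's method to higher order norms for the divergence, and Chaumont-Frelet, Licht and Vohral\'{\i}k \cite{CLV} studied variants of the operators on Lebesgue spaces over convex domains.

The proofs in \cite{Duran,GS} cut each operator in two. The singular part is handled with the Fourier transform. The remainder is bounded in two different $L^p$ spaces, the Riesz--Thorin theorem is applied, and $p$ is optimized in terms of $\mu$. In \cite{GS} this is done for three scalar operators, with cases according to $\ell$.

We show that the Fourier transform handles the whole operator at once. Along each ray it is dominated by a one dimensional convolution, and the low frequencies are controlled by $\|\hat g\|_{L^\infty}^2\le|\Omega|\,\|g\|_{L^2}^2$. This is Lemma~\ref{lem:aux}, the only real estimate in the paper. It bounds $\Bog$, and the bound for $\Poinc$ follows by duality and the fundamental theorem of calculus. The outcome is
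\[
  |\Bog u|_{H^1}\le C\,\frac R\rho\,\kappa_{n-\ell+1}\|u\|_{L^2},
  \qquad
  |\Poinc u|_{H^1}\le C\,\frac R\rho\,\kappa_{\ell+1}\|u\|_{L^2},
\]
where, for integers $k\ge1$,
\begin{equation}
\label{eq:kappa}
  \kappa_k=
  \begin{cases}
    1, & 2k>n,\\
    (1+\log\mu)^{1/2}, & 2k=n,\\
    \mu^{\frac{n-2k}{2n}}, & 2k<n.
  \end{cases}
\end{equation}
These bounds imply those of \cite{GS}, as we verify in Remarks~\ref{rem:B} and \ref{rem:P}, and are often smaller. For example, for the divergence in three dimensions the factor $\mu^{1/4}(\log\mu)^{3/4}$ becomes $\mu^{1/6}$, and for $n\le3$ the bound for every $\Poinc$ is $CR/\rho$.

Several ingredients are borrowed. The use of the Fourier transform, followed by the Cauchy--Schwarz inequality along rays, is Dur\'an's idea, and the formula of Lemma~\ref{lem:Fourier} appears in \cite{Duran,GS} for half of the interval of integration. The duality between the two families and the path integral \eqref{eq:path} are in \cite{CM}, and Lemma~\ref{lem:deriv} is a scalar version of the usual homotopy computation. Bounding low frequencies by the $L^1$ norm is the device in the proof of Nash's inequality \cite{Nash}. What we add is the weight in Lemma~\ref{lem:aux}, which makes the cut unnecessary, and the reduction of both families to that lemma.

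Section~\ref{sec:Notation} fixes notation and reduces the problem to scalar operators. Sections~\ref{sec:Bog} and \ref{sec:Poinc} treat the Bogovski\u{\i}--type and the Poincar\'e--type operators, respectively.

\section{Notation and preliminaries}
\label{sec:Notation}

Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded domain that is star shaped with respect to an open ball $B\subset\Omega$: every segment from a point of $B$ to a point of $\Omega$ lies in $\Omega$. As in \cite{GS}, we fix $\theta\in C_0^\infty(B)$ with
\begin{equation}
\label{eq:theta}
  \int\theta\diff x=1,\qquad \|\partial^\alpha\theta\|_{L^1(\R^n)}\le C(n,\alpha)\,\rho^{-|\alpha|}.
\end{equation}
We use this for $|\alpha|\le n+1$. The letter $C$ denotes constants that depend only on $n$, directly or through \eqref{eq:theta}.

Such a domain is Lipschitz. Hence the restrictions of functions in $C^\infty(\R^n)$ are dense in each $H^N(\Omega)$, and a function on $\Omega$ whose extension by zero is in $H^1(\R^n)$ belongs to $H^1_0(\Omega)$; see \cite[Chapter 1]{Grisvard}. The Fourier transform is $\hat g(\xi)=\int g(x)e^{-2\pi i x\cdot\xi}\diff x$, where functions on $\Omega$ are extended by zero.

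\subsection{The operators on differential forms}

We write $\ell$--forms as $u=\sum_Iu_I\diff x_I$ and set $|u|_{H^N(\Omega,\Lambda^\ell)}^2=\sum_I|u_I|_{H^N(\Omega)}^2$, which for $N=0$ is the squared $L^2$ norm. Contraction with a vector $z$ is denoted by $z\ipd u$, and $\be_1,\dots,\be_n$ is the canonical basis. For $\ell\in\{1,\dots,n\}$ the operators of \cite{CM,GS} are
\[
  \Bog u(x)=\int_\Omega G_\ell(x,y)\,(x-y)\ipd u(y)\diff y,\qquad
  \Poinc u(x)=\int_\Omega G_{n-\ell+1}(y,x)\,(x-y)\ipd u(y)\diff y,
\]
where
\[
  G_\ell(x,y)=\int_1^\infty(t-1)^{n-\ell}t^{\ell-1}\theta\big(y+t(x-y)\big)\diff t.
\]

Let $x_0$ be the center of $B$. The substitution $x=x_0+\rho x'$, with $\theta$ replaced by $\rho^n\theta(x_0+\rho x')$, divides both operators by $\rho$. It thus preserves \eqref{eq:theta}, $R/\rho$, $\mu$, and the quotients $|\Bog u|_{H^{N+1}}/|u|_{H^N}$ and $|\Poinc u|_{H^{N+1}}/|u|_{H^N}$. For this reason we assume, in all lemmas and proofs, that
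\begin{equation}
\label{eq:normal}
  x_0=0,\quad \rho=1,\qquad\text{so that}\qquad |B|\le1\le R,\quad |x|\le R\ \text{ for }x\in\Omega.
\end{equation}

\subsection{Reduction to scalar operators}

For an integer $k\ge1$, possibly larger than $n$, and $m\in\{1,\dots,n\}$, let
\[
  K_{k,m}(x,y)=(x_m-y_m)\int_1^\infty(t-1)^{k-1}t^{n-k}\theta\big(y+t(x-y)\big)\diff t,
\]
and
\[
  Q_{k,m}g(x)=\int_\Omega K_{k,m}(x,y)g(y)\diff y,\qquad
  P_{k,m}f(y)=-\int_\Omega K_{k,m}(x,y)f(x)\diff x.
\]
If these operators act on each coefficient of a form, then
\begin{equation}
\label{eq:components}
  \Bog u=\sum_{m=1}^n\be_m\ipd Q_{n-\ell+1,m}u,\qquad
  \Poinc u=\sum_{m=1}^n\be_m\ipd P_{\ell,m}u.
\end{equation}

Let $y\in\Omega$. The integrand in $K_{k,m}$ vanishes unless $z=y+t(x-y)$ lies in $B$, which forces $t|x-y|\le R$. Hence $|K_{k,m}(x,y)|\le\|\theta\|_{L^\infty}R^n|x-y|^{1-n}$. By Young's inequality both scalar operators are bounded on $L^2(\Omega)$, and by Fubini's theorem
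\begin{equation}
\label{eq:dual}
  \int_\Omega f\,Q_{k,m}g\diff x=-\int_\Omega g\,P_{k,m}f\diff x,\qquad f,g\in L^2(\Omega).
\end{equation}
Moreover, $x=sy+(1-s)z$ with $s=1-1/t$, so $K_{k,m}(x,y)=0$ for $x\notin\Omega$. For $f\in C^\infty(\R^n)$ we may therefore integrate over $\R^n$ in the definition of $P_{k,m}f$ and pass from $(x,t)$ to $(z,s)$. Since $\diff x=t^{-n}\diff z$, $\diff t=t^2\diff s$ and $y-x=(y-z)/t$, we get
\begin{equation}
\label{eq:path}
  P_{k,m}f(y)=\int_0^1s^{k-1}\int\theta(z)\,(y_m-z_m)\,f\big(sy+(1-s)z\big)\diff z\diff s,\qquad y\in\Omega.
\end{equation}

\section{The Bogovski\u{\i}--type operators}
\label{sec:Bog}

We first compute the Fourier transform of $Q_{k,m}g$. Write $\theta_m(z)=z_m\theta(z)$ and $g_m(y)=y_mg(y)$.

\begin{lemma}[Fourier transform]
\label{lem:Fourier}
For $g\in L^2(\Omega)$,
\[
  \widehat{Q_{k,m}g}(\xi)=\int_0^1s^{k-1}\Big[\hat\theta_m\big((1-s)\xi\big)\,\hat g(s\xi)-\hat\theta\big((1-s)\xi\big)\,\hat g_m(s\xi)\Big]\diff s.
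\]
\end{lemma}
\begin{proof}
Take $f(x)=e^{-2\pi ix\cdot\xi}$ in \eqref{eq:dual} and use \eqref{eq:path}. Since $f(sy+(1-s)z)=f(sy)f((1-s)z)$, the integrals in $y$ and $z$ separate.
\end{proof}

Both terms are of the kind covered by the next result.

\begin{lemma}[estimate along rays]
\label{lem:aux}
For $k\ge1$ and $g\in L^2(\Omega)$, the function
\[
  F_g(\xi)=|\xi|\int_0^1\frac{s^{k-1}\,|\hat g(s\xi)|}{\big(1+(1-s)|\xi|\big)^{n+1}}\diff s
\]
satisfies $\|F_g\|_{L^2(\R^n)}\le C\kappa_k\|g\|_{L^2(\Omega)}$.
\end{lemma}
\begin{proof}
Set $\eps=\mu^{-1/n}\in(0,1]$ and $\sigma=\max\{s,\eps\}$, and write $\xi=r\omega$ with $r>0$ and $\omega\in\Sph$. Since $s\le\sigma$, the Cauchy--Schwarz inequality gives $r^{n-1}F_g(r\omega)^2\le I\times II$, where
\[
  I=\int_0^1\sigma^{2k-n-1}\frac{r}{(1+(1-s)r)^2}\diff s,\qquad
  II=\int_0^1\frac{(r\sigma)^{n-1}|\hat g(sr\omega)|^2}{(1+(1-s)r)^{2n}}\,r\diff s.
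\]

The fraction in $I$ increases with $s$, and its integral is $r/(1+r)\le1$. If $2k>n$, then $\sigma^{2k-n-1}\le1$ and so $I\le1$. Otherwise $\sigma^{2k-n-1}$ is nonincreasing. Chebyshev's inequality, $\int_0^1ab\le\int_0^1a\int_0^1b$ for oppositely monotone $a$ and $b$, then yields
\[
  I\le\int_0^1\sigma^{2k-n-1}\diff s=\eps^{2k-n}+\int_\eps^1s^{2k-n-1}\diff s.
\]
Comparing with \eqref{eq:kappa}, we have $I\le2\kappa_k^2$ in all cases.

In $II$ put $t=sr$. As $r\sigma=\max\{t,\eps r\}\le t+\eps(r-t)\le(1+r-t)\max\{t,\eps\}$, we find
\[
  II\le\int_0^r\frac{\max\{t,\eps\}^{n-1}|\hat g(t\omega)|^2}{(1+r-t)^{n+1}}\diff t.
\]
This is a convolution, and $\int_t^\infty(1+r-t)^{-n-1}\diff r\le1$. Integrating in $r$ and $\omega$,
\[
  \|F_g\|_{L^2(\R^n)}^2
  \le2\kappa_k^2\int_{\Sph}\int_0^\infty\max\{t,\eps\}^{n-1}|\hat g(t\omega)|^2\diff t\diff\omega
  \le2\kappa_k^2\Big(\|\hat g\|_{L^2}^2+|\Sph|\,\eps^n\|\hat g\|_{L^\infty}^2\Big),
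\]
where the two terms come from $t>\eps$ and $t\le\eps$. Finally, $\|\hat g\|_{L^2}=\|g\|_{L^2(\Omega)}$ and
\[
  \eps^n\|\hat g\|_{L^\infty}^2\le\eps^n\|g\|_{L^1(\Omega)}^2\le\eps^n|\Omega|\,\|g\|_{L^2(\Omega)}^2=|B|\,\|g\|_{L^2(\Omega)}^2\le\|g\|_{L^2(\Omega)}^2.\qedhere
\]
\end{proof}

\begin{theorem}[bound on $Q_{k,m}$]
\label{thm:Q}
For $k\ge1$, $m\in\{1,\dots,n\}$ and $g\in L^2(\Omega)$ we have $Q_{k,m}g\in H^1_0(\Omega)$ and
\[
  |Q_{k,m}g|_{H^1(\Omega)}\le C\,\frac R\rho\,\kappa_k\|g\|_{L^2(\Omega)}.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:theta} and \eqref{eq:normal}, the derivatives of $\theta$ and $\theta_m$ of order at most $n+1$ have $L^1$ norm at most $C$. Thus $|\hat\theta(\xi)|+|\hat\theta_m(\xi)|\le C(1+|\xi|)^{-n-1}$, and Lemma~\ref{lem:Fourier} gives
\[
  |\xi|\,\big|\widehat{Q_{k,m}g}(\xi)\big|\le C\big(F_g(\xi)+F_{g_m}(\xi)\big).
\]
Now use Lemma~\ref{lem:aux}, the bound $\|g_m\|_{L^2(\Omega)}\le R\|g\|_{L^2(\Omega)}$ and Plancherel's theorem. They show that the extension of $Q_{k,m}g$ by zero is in $H^1(\R^n)$ and obeys the stated estimate.
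\end{proof}

In view of \eqref{eq:components}, this proves the first main result.

\begin{corollary}[estimate for $\Bog$]
\label{cor:B}
Let $\Omega$ be a bounded domain that is star shaped with respect to a ball $B$, and let $\ell\in\{1,\dots,n\}$. For every $u\in L^2(\Omega,\Lambda^\ell)$ we have $\Bog u\in H^1_0(\Omega,\Lambda^{\ell-1})$ and
\[
  |\Bog u|_{H^1(\Omega,\Lambda^{\ell-1})}\le C\,\frac R\rho\,\kappa_{n-\ell+1}\|u\|_{L^2(\Omega,\Lambda^\ell)}.
\]
\end{corollary}

\begin{remark}[comparison]
\label{rem:B}
It is immediate from \eqref{eq:kappa} that $\kappa_k\le\sqrt e$ for $\mu\le e$, and that
\begin{equation}
\label{eq:compare}
  \kappa_k\le\sqrt2\,\mu^{\frac{n-2j}{2(n-j)}}(\log\mu)^b
  \qquad\text{if }\ \mu\ge e,\quad 1\le j\le\min\{k,n/2\},\quad b\ge\tfrac12.
\end{equation}
In place of $\kappa_{n-\ell+1}$, the estimate of \cite[Section 4]{GS} has the factor $1$ if $\ell<n/2+1$, and
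\[
  1+\mu^{\frac{2(\ell-1)-n}{2(\ell-1)}}(\log\mu)^{\frac n{2(\ell-1)}}
\]
otherwise. In the first case $\kappa_{n-\ell+1}=1$, and in the second \eqref{eq:compare} applies with $j=k=n-\ell+1$. So Corollary~\ref{cor:B} implies that estimate for all $\mu\ge1$.
\end{remark}

\section{The Poincar\'e--type operators}
\label{sec:Poinc}

\subsection{First order estimates}

By \eqref{eq:dual}, Theorem~\ref{thm:Q} controls $P_{k,m}\partial_j$, whereas we need $\partial_jP_{k,m}$. The following identity moves the derivative to the other side.

\begin{lemma}[derivatives of $P_{k,m}$]
\label{lem:deriv}
For $k\ge1$ and $f\in C^\infty(\R^n)$ we have, in $\Omega$,
\begin{equation}
\label{eq:deriv}
  \partial_jP_{k,m}f=P_{k+1,m}\partial_jf+\frac{\delta_{jm}}k\Big(f-\sum_{i=1}^nP_{k+1,i}\partial_if\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $Af(y)=\int_0^1s^{k-1}\int\theta(z)f(sy+(1-s)z)\diff z\diff s$. Differentiating \eqref{eq:path} gives $\partial_jP_{k,m}f=P_{k+1,m}\partial_jf+\delta_{jm}Af$. On the other hand, integrating
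\[
  f(y)=\int_0^1\frac{\mathrm d}{\mathrm ds}\Big[s^kf\big(sy+(1-s)z\big)\Big]\diff s
\]
against $\theta(z)$ gives $f=kAf+\sum_iP_{k+1,i}\partial_if$. Eliminate $Af$.
\end{proof}

\begin{theorem}[bound on $P_{k,m}$]
\label{thm:P}
For $k\ge1$, $m\in\{1,\dots,n\}$ and $f\in L^2(\Omega)$ we have $P_{k,m}f\in H^1(\Omega)$ and
\[
  |P_{k,m}f|_{H^1(\Omega)}\le C\,\frac R\rho\,\kappa_{k+1}\|f\|_{L^2(\Omega)}.
\]
\end{theorem}
\begin{proof}
Since $P_{k,m}$ is bounded on $L^2(\Omega)$, by density we may take $f\in C_0^\infty(\Omega)$. For every $g\in L^2(\Omega)$, \eqref{eq:dual} and an integration by parts give
\[
  \int_\Omega g\,P_{k+1,i}\partial_jf\diff x=\int_\Omega f\,\partial_jQ_{k+1,i}g\diff x.
\]
Hence Theorem~\ref{thm:Q} yields $\|P_{k+1,i}\partial_jf\|_{L^2(\Omega)}\le CR\kappa_{k+1}\|f\|_{L^2(\Omega)}$ for all $i$ and $j$. Insert this in \eqref{eq:deriv} and recall that $R\kappa_{k+1}\ge1$.
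\end{proof}

Using \eqref{eq:components} again, we arrive at the second main result.

\begin{corollary}[estimate for $\Poinc$]
\label{cor:P}
Let $\Omega$ be a bounded domain that is star shaped with respect to a ball $B$, and let $\ell\in\{1,\dots,n\}$. For every $u\in L^2(\Omega,\Lambda^\ell)$ we have $\Poinc u\in H^1(\Omega,\Lambda^{\ell-1})$ and
\[
  |\Poinc u|_{H^1(\Omega,\Lambda^{\ell-1})}\le C\,\frac R\rho\,\kappa_{\ell+1}\|u\|_{L^2(\Omega,\Lambda^\ell)}.
\]
\end{corollary}

\begin{remark}[comparison]
\label{rem:P}
In place of $\kappa_{\ell+1}$, the estimate of \cite[Section 3.1]{GS} has the factor $1$ if $2\ell>n$. Otherwise it has
\[
  \kappa=\mu^{\frac{n-2\ell}{2(n-\ell)}}(\log\mu)^b,\qquad
  b=\begin{cases}
      \frac n{2(n-\ell)}, & 2\ell\in\{n-1,n\},\\[2pt]
      \frac n{2(n-\ell-1)}, & 2\ell\le n-2.
    \end{cases}
\]
In the first case $\kappa_{\ell+1}=1$. In the second, \eqref{eq:compare} with $j=\ell$ and $k=\ell+1$ gives $\kappa_{\ell+1}\le\sqrt2\,\kappa$ for $\mu\ge e$. The factor $\kappa$ is derived in \cite{GS} for large $\mu$. It vanishes when $\Omega=B$, although $|\Poinc u|_{H^1}$ does not in general, so for small $\mu$ it has to be read as $1+\kappa$. Since $\kappa_{\ell+1}\le\sqrt e$ for $\mu\le e$, Corollary~\ref{cor:P} covers that range too.
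\end{remark}

\subsection{Higher order estimates}

The proof of the two main results is complete. We add that \eqref{eq:deriv} can be iterated, which gives the estimates of arbitrary order for which \cite[Section 3.2]{GS} outlines a strategy.

\begin{corollary}[all orders]
In the setting of Corollary~\ref{cor:P}, for every integer $N\ge0$ and $u\in H^N(\Omega,\Lambda^\ell)$,
\[
  |\Poinc u|_{H^{N+1}(\Omega,\Lambda^{\ell-1})}\le C(n,N)\,\frac R\rho\,\kappa_{\ell+N+1}\,|u|_{H^N(\Omega,\Lambda^\ell)}.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:components} and density, it is enough to show that
\[
  |P_{k,m}f|_{H^{N+1}(\Omega)}\le C(n,N)\,R\,\kappa_{k+N+1}|f|_{H^N(\Omega)}
\]
for all $k$, $m$ and $f\in C^\infty(\R^n)$. The case $N=0$ is Theorem~\ref{thm:P}. For $N\ge1$, take the $H^N(\Omega)$ seminorm in \eqref{eq:deriv} and apply the case $N-1$, with $k+1$ in place of $k$, to the first derivatives of $f$.
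\end{proof}

\end{document}
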